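# Hankel matrix completion and spectral compressed sensing from O(r log n) samples

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Chi proved that Hankel nuclear norm minimization (EMaC) recovers an incoherent sum of $r$ sinusoids from $O(r\log^4 n)$ of its $n$ samples. We prove that $O(r\log n)$ samples suffice, in every fixed dimension and under a weaker incoherence condition. The bound is optimal at their success probability $1-n^{-2}$. With a nonuniform sampling density, no incoherence or frequency separation is needed. For the outlier-robust program we reduce $r^2\log^3 n$ to $r^2\log n$, allow any corruption rate below $1/2$, and show that the factor $r^2$ is necessary.

## 1. Setting and previous results

### 1.1 Setting

Write $[t]=\{0,\dots,t-1\}$. Fix a dimension $K$ and integers $k_\alpha,k'_\alpha\ge1$ for $1\le\alpha\le K$. Put $n_\alpha=k_\alpha+k'_\alpha-1$ and
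$$I=\prod_\alpha[k_\alpha],\qquad J=\prod_\alpha[k'_\alpha],\qquad \Lambda=\prod_\alpha[n_\alpha],\qquad n=|\Lambda|\ge2 .$$
The $K$-fold Hankel matrix of $x\in\mathbb C^\Lambda$ is $\mathcal Hx=(x_{i+j})_{i\in I,j\in J}$. For $\Omega\subseteq\Lambda$, let $x_\Omega$ equal $x$ on $\Omega$ and zero elsewhere. Given $x_\Omega$, the program of Chen and Chi [1] is
$$\text{minimize }\|\mathcal Hx'\|_*\quad\text{subject to }x'_\Omega=x_\Omega.\tag{EMaC}$$

The *antidiagonal* $a\in\Lambda$ is $\{(i,j):i+j=a\}$. It meets each row and each column at most once. Let $\omega_a$ be its size, and let $I_a$ and $J_a$ be the sets of rows and columns it meets. Let $A_a$ be the matrix equal to $\omega_a^{-1/2}$ on this antidiagonal and zero elsewhere. The $A_a$ are orthonormal for $\langle A,B\rangle=\operatorname{tr}(A^*B)$, and $\mathcal Hx=\sum_a\sqrt{\omega_a}\,x_aA_a$.

Fix $x\ne0$. Let $X=\mathcal Hx$ have rank $r$ and compact singular value decomposition $U\Sigma V^*$. Define
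$$\nu=\max_{a}\max\{\|U^*A_a\|_F^2,\ \|A_aV\|_F^2\},\qquad \mu=\nu n/r .$$
Always $\mu\ge1$, because $\omega_a\le |J|$ gives
$$n\nu\ge\sum_a\|U^*A_a\|_F^2=\sum_i\|U^*e_i\|^2\sum_j\omega_{i+j}^{-1}\ge r.$$

For a sum of $r$ sinusoids, [1] uses $c_s=\max(n/|I|,n/|J|)$ and a parameter $\mu_1$. Its assumption is that the two normalized Vandermonde factors of $X$ have Gram matrices with least eigenvalue at least $1/\mu_1$. If $\Phi$ is the left factor, then $UU^*=\Phi(\Phi^*\Phi)^{-1}\Phi^*$ has diagonal entries at most $\mu_1r/|I|$. The analogous bound holds for $V$. Therefore
$$\mu\le\mu_1c_s .$$

### 1.2 Previous results

**Exact recovery.** Theorem 1 of [1], stated for $K\le2$, gives recovery with probability $1-n^{-2}$ from $m\ge C\mu_1c_sr\log^4n$ uniform samples. The conference version [2] gives $\mu_1^2c_s^2r^2\log^2n$, or order $r\log^2n$ under two further incoherence conditions.

Ye, Kim, Jin and Lee [3] prove the $r\log^4 n$ bound under row-wise incoherence, and $r\log^2n$ for the different, wrap-around Hankel structure. They also point out that the proof of [1, Theorem 4], which is stated in terms of $\nu$ alone, uses stronger hypotheses. The $r\log^4 n$ bound is still the one quoted in [4], and I know of no later improvement.

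Atomic norm minimization uses order $r\log r\log n+\log^2 n$ samples, assuming separated frequencies and random phases [5]. The nonconvex method of [6] uses order $r^2\log^2n$. With Gaussian measurements in place of samples, order $r\log^2n$ suffices for $K=1$ without incoherence [7].

For *unstructured* matrix completion, the last extra logarithm was recently removed by Hariri [8] and by Yan et al. [9]. Those theorems concern sampling of single entries, not of whole antidiagonals.

**Noise.** For noise of norm $\delta$, the Frobenius error bounds are $5n^3\delta$ in [1], $O(n^2\delta)$ in [3], and $O(n^2\delta/m)$ under the hypotheses of [2].

**Outliers.** Theorem 3 of [1] needs $m\ge C\mu_1^2c_s^2r^2\log^3n$ and a corruption rate at most $0.1$. A remark there extends the rate to $0.25$. The nonconvex method of [10] uses order $r^2\log n$ samples for well-conditioned matrices, but its tolerated corruption rate decreases with $r$.

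## 2. New results

Throughout, $0<\varepsilon\le1/2$. The positive constants $C_K,c_K$ depend only on $K$, so they are absolute in the setting of [1].

**Theorem 1 (uniform sampling).** Let $\Omega$ be a uniformly random subset of $\Lambda$ of size
$$m\ge C_K\,\mu r\log(n/\varepsilon).$$
With probability at least $1-\varepsilon$, $x$ is the unique solution of (EMaC). On the same event, whenever $\|(y-x)_\Omega\|_2\le\delta$, every minimizer $\hat x$ of $\|\mathcal Hx'\|_*$ subject to $\|(y-x')_\Omega\|_2\le\delta$ satisfies
$$\|\mathcal H\hat x-\mathcal Hx\|_F\le48\,n\sqrt{n/m}\;\delta .$$

In particular, **Theorem 1 of [1] holds with $\log n$ in place of $\log^4n$**, for all pencil parameters $k_\alpha$. The hypothesis involves only $\nu$, so this also proves the exact recovery claim questioned in [3].

**Theorem 2 (no incoherence).** Take $k_\alpha=\lceil n_\alpha/2\rceil$. Put each $a$ in $\Omega$ independently with probability $\min\{1,C_Kr\log(n/\varepsilon)/\omega_a\}$. Then any fixed $x$ with $\operatorname{rank}\mathcal Hx\le r$ is the unique solution of (EMaC) with probability at least $1-\varepsilon$, and
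$$\mathbb E|\Omega|\le 2^KC_K\,r\log(n/\varepsilon)\prod_\alpha(1+\log n_\alpha).$$

Thus in one dimension, $O(r\log^2n)$ samples recover any sum of $r$ exponentials, with arbitrary damping and arbitrarily close frequencies.

After eliminating its sparse variable, the Robust-EMaC program of [1] minimizes
$$\Psi(x')=\|\mathcal Hx'\|_*+\lambda\sum_{a\in\Omega}\omega_a|y_a-x'_a| .$$

**Theorem 3 (outliers).** Let $\Omega$ be uniform of size $m$. Mark each of its elements independently with probability $\tau<1/2$. Suppose
$$\frac{3\mu r}{(1-2\tau)m}\le\lambda\le\frac{c_K}{\sqrt{m\log(n/\varepsilon)}} .$$
With probability at least $1-\varepsilon$, $x$ is the unique minimizer of $\Psi$, simultaneously for all $y$ that agree with $x$ on the unmarked elements of $\Omega$.

The upper endpoint is an admissible $\lambda$ once $m\ge 9c_K^{-2}(1-2\tau)^{-2}\mu^2r^2\log(n/\varepsilon)$.

**Theorem 4 (lower bounds).** Let $K=1$, $r,d\ge2$, $k_1=k_1'=rd$ and $\nu\in[1/d,1)$. There is a signal $x$ with rank $r$ and parameter $\nu$ for which the following hold when $\Omega$ is uniform of size $m$.

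- (a) If $m\le n/4$, then $x$ fails to solve (EMaC) with probability at least $\exp(-144m/(\mu r))$.
- (b) Suppose $32/\tau\le m\le\tau\mu^2r^2/1024$, and fix any $\lambda>0$. With probability at least $3/4$, some choice of the marked values makes $x$ fail to minimize $\Psi$.

For $\nu=1/d$, the signal is a sum of $r$ undamped sinusoids with $\mu_1=1$.

By (a), failure probability $n^{-2}$ requires $m\gtrsim\min\{n,\mu r\log n\}$, which matches Theorem 1. By (b), no choice of $\lambda$ removes the factor $\mu^2r^2$ from Theorem 3. I do not claim optimality of the noise bound, of the logarithm in Theorem 3, or of the factor $\log n$ at constant failure probability.

Theorems 1 and 2 follow from one statement. Put
$$s_a=\min\{\nu,\ r/\omega_a\}\ \ge 1/n .$$

**Theorem 5.** Put each $a$ in $\Omega$ independently with probability $p_a\ge\min\{1,C_Ks_a\log(n/\varepsilon)\}$, and let $p_*=\min_ap_a$. With probability at least $1-\varepsilon$, every $h\in\mathbb C^\Lambda$ with $\|\mathcal H(x+h)\|_*\le\|\mathcal Hx\|_*$ satisfies
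$$\|\mathcal Hh\|_F\le24\,n\,p_*^{-1/2}\|h_\Omega\|_2 .$$

### Method and credit

The proof in [1] loses two logarithms by summing over the scales of short antidiagonals. It loses another through the independent batches of Gross's golfing scheme [11]. We use three steps.

1. A dual certificate is constrained only through its antidiagonal sums. We therefore place each correction on a central *core* of its antidiagonal. Each row then sees a single scale. This is suggested by Peller's dyadic description of trace-class Hankel operators [12].
2. We construct norms $N_q$ that contract in $L^q$ under one sampling step, with no dimension factor. They interpolate between the Euclidean norm and an analogue of the mixed row and entry norms of [1, 13].
3. We symmetrize each golfing term over the whole sample, and estimate the term of degree $d$ at a moment of order $(\log n)/d$. This device is due to Yan et al. [9]. We prove the version we need.

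The case $K=2$, $k'_1=k_2=1$ of Theorem 1 is ordinary matrix completion. There it reproduces the rate of [8, 9].

## 3. Preliminaries

The letter $C$ denotes constants depending only on $K$. The norm $\|\cdot\|$ is spectral for matrices and Euclidean for vectors. For a set $S$ of rows or columns, $P_S$ is the coordinate projection.

Let $E=UV^*$, and let
$$\mathcal P_TZ=UU^*Z+ZVV^*-UU^*ZVV^*$$
be the orthogonal projection onto the tangent space $T$. Put $\mathcal P_\perp=\mathcal I-\mathcal P_T$. The subgradient inequality for the nuclear norm is
$$\|X+H\|_*\ge\|X\|_*-|\langle E,H\rangle|+\|\mathcal P_\perp H\|_*.\tag{1}$$

Since $A_aA_a^*=P_{I_a}/\omega_a$ and $\|U\|_F^2=r$, and likewise for $V$,
$$\|U^*A_a\|_F^2=\frac{\|P_{I_a}U\|_F^2}{\omega_a}\le s_a,\qquad \|A_aV\|_F^2=\frac{\|P_{J_a}V\|_F^2}{\omega_a}\le s_a.\tag{2}$$
Consequently
$$|\langle A_a,E\rangle|\le\|U^*A_aV\|_*\le\|P_{I_a}U\|_F\|A_aV\|_F\le\sqrt{\omega_a}\,s_a.\tag{3}$$

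We use three published inequalities.

**Matrix Bernstein** [14, Theorem 1.6]. Let $\xi_t$ be independent centered $d_1\times d_2$ matrices with $\|\xi_t\|\le R$. Suppose $\|\sum\mathbb E\xi_t\xi_t^*\|$ and $\|\sum\mathbb E\xi_t^*\xi_t\|$ are at most $\sigma^2$. Then
$$\mathbb P\Big(\Big\|\sum\xi_t\Big\|\ge u\Big)\le(d_1+d_2)\exp\Big(-\frac{u^2/2}{\sigma^2+Ru/3}\Big).$$
Integrating the tail gives, for $q\ge1$ and $q'=q+\log(d_1+d_2)$,
$$\Big(\mathbb E\Big\|\sum\xi_t\Big\|^q\Big)^{1/q}\le C(\sigma\sqrt{q'}+Rq').\tag{4}$$

**Rosenthal–Pinelis** [15, Theorem 4.1]. For independent centered vectors $\xi_t$ in a Hilbert space and $q\ge2$,
$$\mathbb E\Big\|\sum\xi_t\Big\|^q\le C^q\Big[q^{q/2}\Big(\sum\mathbb E\|\xi_t\|^2\Big)^{q/2}+q^q\sum\mathbb E\|\xi_t\|^q\Big].\tag{5}$$

**Contraction** [16, Theorem 4.12]. Let $\epsilon_a$ be independent random signs, let $\varphi_a:\mathbb R\to\mathbb R$ be 1-Lipschitz with $\varphi_a(0)=0$, and let $B\subset\mathbb R^\Lambda$ be bounded. For $q\ge1$,
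$$\Big\|\sup_{t\in B}\Big|\sum\epsilon_a\varphi_a(t_a)\Big|\Big\|_{L^q}\le2\Big\|\sup_{t\in B}\Big|\sum\epsilon_at_a\Big|\Big\|_{L^q}.\tag{6}$$

## 4. Cores of antidiagonals

**Lemma 6.** Let $\gamma=57^K$. One can partition $I$ and $J$ into cells, and assign to each $a\in\Lambda$ a row cell $Q(a)$ and a column cell $Q'(a)$, so that the following hold.

- (i) The *core* of $a$, meaning the part of antidiagonal $a$ in $Q(a)\times Q'(a)$, has size $\tilde\omega_a\ge\omega_a/\gamma$.
- (ii) For every $b\in\Lambda$, each row cell meeting $I_b$ has size at most $\omega_b$. These cells have total size at most $3^K\omega_b$.
- (iii) For each row cell $Q$, the set $D_Q=\{a:Q(a)=Q\}$ has a subset $D_Q^0$ of size at most $4^K$ with $\bigcup_{a\in D_Q}I_a=\bigcup_{a\in D_Q^0}I_a$.

Statements (ii) and (iii) also hold for columns.

*Proof.* First let $K=1$. Then $\omega_a=\min(a+1,n-a,k,k')$, and $I_a$ is an interval of $\omega_a$ points. Define the 1-Lipschitz function
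$$\rho(i)=\min(i+1,\ k-i,\ k').$$
If $i\in I_b$, then $b+1\ge i+1$ and $n-b\ge k-i$, so $\rho(i)\le\omega_b$.

Partition $I$ from left to right, giving the cell that starts at $i_0$ the length $\lceil\rho(i_0)/2\rceil$. This cell fits because $\rho(i_0)\le k-i_0$. The Lipschitz property gives
$$|Q|\le\rho(i)\le3|Q|\qquad(i\in Q).$$
Partition $J$ in the same way, with $k$ and $k'$ exchanged.

A cell meeting $I_b$ has at most $\omega_b$ points. All such cells therefore lie in an interval of $3\omega_b$ points. This proves (ii).

For (i), delete $\lfloor\omega_a/3\rfloor$ positions from each end of antidiagonal $a$. At least $\omega_a/3$ positions remain. Each remaining row $i$ has $\rho(i)>\omega_a/3$, so its cell has more than $\omega_a/9$ points. Hence the remaining positions meet at most 10 row cells, and likewise at most 10 column cells. Along the antidiagonal, the pair of cells changes at most 18 times. Some pair thus contains at least $\omega_a/57$ positions. Call it $(Q(a),Q'(a))$.

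For (iii), let $a\in D_Q$. The interval $I_a$ meets $Q$ and is at least as long as $Q$, so it contains an endpoint of $Q$. A finite union of intervals through a common point is the union of at most two of them. So four intervals suffice.

For general $K$, take products of the one-dimensional cells and assignments. The sets $I_a$, $J_a$, $D_Q$ and the cores are then products, and the bounds multiply. ∎

The core has at most one position in each row. So (i) and (ii) give
$$|Q(a)|\le\omega_a\le\gamma|Q(a)|,\tag{7}$$
and the same holds for $Q'(a)$.

Let $\tilde A_a$ equal $\sqrt{\omega_a}/\tilde\omega_a$ on the core of $a$ and zero elsewhere. Then
$$\langle A_b,\tilde A_a\rangle=\mathbf 1_{a=b},\qquad \tilde A_a\tilde A_a^*\preceq\frac{\gamma^2}{\omega_a}P_{I_a\cap Q(a)},\qquad \tilde A_a^*\tilde A_a\preceq\frac{\gamma^2}{\omega_a}P_{J_a\cap Q'(a)}.\tag{8}$$
With (2), this gives
$$\|\tilde A_a\|^2\le\gamma^2/\omega_a,\qquad\|U^*\tilde A_a\|_F^2\le\gamma^2s_a,\qquad\|\tilde A_aV\|_F^2\le\gamma^2s_a.\tag{9}$$

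## 5. A scale of norms

Let $\mathcal D$ be the following indexed family of subsets of $\Lambda$, with weights $\kappa_D$.

| Set $D$ | Weight $\kappa_D$ |
|---|---|
| $\Lambda$ | $r$ |
| $D_Q$, for each row cell $Q$ | $\nu\lvert Q\rvert$ |
| $\{a:Q'(a)=Q'\}$, for each column cell $Q'$ | $\nu\lvert Q'\rvert$ |
| $\{a\}$, for each $a\in\Lambda$ | $\omega_as_a^2$ |

Each index lies in exactly four members of $\mathcal D$, and every $\kappa_D\ge n^{-2}$. For $z\in\mathbb C^\Lambda$ and $q\ge2$, define
$$N_q(z)=\Big(\sum_{D}\kappa_D^{1-q/2}\|z_D\|^q\Big)^{1/q},\qquad N_\infty(z)=\max_D\frac{\|z_D\|}{\sqrt{\kappa_D}} .$$
Then
$$N_\infty(z)\le n^{2/q}N_q(z),\qquad N_q(z)^q\le4\|z\|^2N_\infty(z)^{q-2}.\tag{10}$$

**Lemma 7.** For every $z$,
$$\Big\|\sum_a\frac{|z_a|^2}{s_a}\tilde A_a\tilde A_a^*\Big\|\le2\gamma^2N_\infty(z)^2 .$$
The same bound holds with $\tilde A_a^*\tilde A_a$.

*Proof.* The matrix is diagonal. By (8) and (7), its entry at a row in the cell $Q$ is at most
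$$\gamma^2\sum_{a\in D_Q}\frac{|z_a|^2}{\min(\nu\omega_a,r)}\le\gamma^2\Big(\frac{\|z_{D_Q}\|^2}{\nu|Q|}+\frac{\|z\|^2}{r}\Big).$$
The column statement is symmetric. ∎

For a nonnegative function $f(a)$ on $\Lambda$, define
$$\Theta[f]=\max\Big\{\max_a\omega_af(a),\ \sup_{N_\infty(z)\le1}\sum_a\frac{|z_a|^2}{s_a}f(a)\Big\}.$$
This functional is monotone, positively homogeneous and subadditive. Inside $\Theta[\cdot]$, the variable is always $a$.

**Lemma 8.** For every $b\in\Lambda$ and every matrix $F$ of compatible size:

- (a) $\Theta[s_a]\le r$.
- (b) $\Theta[s_a\mathbf 1\{Q(a)\cap I_b\ne\emptyset\}]\le C\omega_bs_b$.
- (c) $\Theta[\|F\tilde A_a\|_F^2]\le C\|F\|_F^2$.
- (d) $\Theta[|\langle F,\tilde A_a\rangle|^2]\le C\|F\|_*^2$.

The column versions of (b) and (c) also hold.

*Proof.* Let $N_\infty(z)\le1$.

(a) We have $\omega_as_a\le r$ and $\|z\|^2\le r$.

(b) If $Q(a)$ meets $I_b$, then $\omega_a\le\gamma|Q(a)|\le\gamma\omega_b$. Hence $\omega_as_a=\min(\nu\omega_a,r)\le\gamma\omega_bs_b$. The set of such $a$ is the union of the $D_Q$ over cells $Q$ meeting $I_b$. By Lemma 6(ii), the sum of $|z_a|^2$ over this set is at most $\min(3^K\nu\omega_b,r)\le3^K\omega_bs_b$.

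(c) Use (9) for the first term of $\Theta$. For the second, write $\|F\tilde A_a\|_F^2=\operatorname{tr}(F\tilde A_a\tilde A_a^*F^*)$ and use Lemma 7.

(d) Take a singular value decomposition $F=\sum_t\sigma_tu_tv_t^*$. By Cauchy–Schwarz,
$$|\langle F,\tilde A_a\rangle|^2\le\|F\|_*\sum_t\sigma_t\|u_t^*\tilde A_a\|^2.$$
Apply (c) to each $u_t^*$. ∎

For a matrix $Z$, let $\mathsf c(Z)=(\langle A_b,Z\rangle)_{b\in\Lambda}$. Put $g_a=\mathsf c(\mathcal P_T\tilde A_a)\in\mathbb C^\Lambda$.

**Lemma 9.** There is a constant $C_1\ge1$, depending only on $K$, such that
$$\|g_a\|^2\le C_1s_a\quad(a\in\Lambda),\qquad \Theta[\|(g_a)_D\|^2]\le C_1\kappa_D\quad(D\in\mathcal D),\qquad N_\infty(\mathsf c(E))\le C_1 .$$

*Proof.* By (9), $\|g_a\|^2\le\|\mathcal P_T\tilde A_a\|_F^2\le2\gamma^2s_a$. We check the other two claims for each type of $D$.

*The set $D=\Lambda$.* Use the bound just proved, Lemma 8(a), and $\|\mathsf c(E)\|^2\le\|E\|_F^2=r$.

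*A set $D=D_Q$.* Let $P$ be the projection onto the rows in $\bigcup_{b\in D}I_b$. The matrices $A_b$, $b\in D$, are orthonormal and supported on these rows. So $\|\mathsf c(Z)_D\|\le\|PZ\|_F$ for every $Z$. By Lemma 6(iii), (2) and (7),
$$\|PU\|_F^2\le\sum_{b\in D_Q^0}\omega_bs_b\le4^K\gamma\,\kappa_D.\tag{11}$$
This bounds $\|\mathsf c(E)_D\|^2$.

Next write $\mathcal P_T\tilde A_a=UU^*\tilde A_a(\mathrm{Id}-VV^*)+\tilde A_aVV^*$. Since $\tilde A_a$ is supported on the rows in $Q(a)$, (9) gives
$$\|(g_a)_D\|^2\le2\|PUU^*\tilde A_a\|_F^2+2\gamma^2\sum_{b\in D_Q^0}s_a\mathbf 1\{Q(a)\cap I_b\neq\emptyset\}.$$
Apply Lemma 8(c), Lemma 8(b) and (11). Sets coming from column cells are symmetric.

*A singleton $D=\{b\}$.* The bound for $\mathsf c(E)$ is (3). Also
$$(g_a)_b=\langle U^*A_b,U^*\tilde A_a\rangle+\langle A_bV,\tilde A_aV\rangle-\langle UU^*A_bVV^*,\tilde A_a\rangle.$$
The first term vanishes unless $Q'(a)$ meets $J_b$. By (2) and (9), its squared modulus is at most
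$$\gamma^2s_bs_a\mathbf 1\{Q'(a)\cap J_b\ne\emptyset\}.$$
By the column version of Lemma 8(b), this function has $\Theta\le C\omega_bs_b^2=C\kappa_D$. The second term is symmetric. For the third, use Lemma 8(d) and $\|UU^*A_bVV^*\|_*^2\le\omega_bs_b^2$, which follows from (3). ∎

## 6. One sampling step

Let $S=\sum_as_a\ge1$ and $\pi_a=s_a/S$. Define linear maps on matrices by
$$\Delta_aZ=\sum_b\langle A_b,Z\rangle\tilde A_b-\pi_a^{-1}\langle A_a,Z\rangle\tilde A_a .$$
If $a$ has law $\pi$, then $\mathbb E\Delta_a=0$. By (8),
$$\langle A_b,\ Z-\Delta_aZ\rangle=0\qquad(b\ne a).\tag{12}$$

**Lemma 10.** Let $a_1,\dots,a_\ell$ be independent with law $\pi$. Put $\bar\Delta=\ell^{-1}\sum_t\Delta_{a_t}$ and $\theta=\ell/S$. Suppose $\theta\ge q\ge4$, and put $q'=q+\log(2n)$. For a fixed matrix $Z$ with $z=\mathsf c(Z)$,
$$\big(\mathbb E\|\bar\Delta Z\|^q\big)^{1/q}\le C\big(\sqrt{q'/\theta}+q'/\theta\big)N_\infty(z),\tag{13}$$
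$$\big(\mathbb E\,N_q(\mathsf c(\mathcal P_T\bar\Delta Z))^q\big)^{1/q}\le C\sqrt{q/\theta}\;N_q(z).\tag{14}$$

*Proof.* Note that $\ell\pi_a=\theta s_a$. Thus $-\bar\Delta Z$ is the centered sum of $\ell$ independent copies of $z_a\tilde A_a/(\theta s_a)$, with $a\sim\pi$.

The singleton weights give $|z_a|\le\sqrt{\omega_a}s_aN_\infty(z)$. So each copy has norm at most $\gamma N_\infty(z)/\theta$. By Lemma 7, the variance parameter of the sum is at most $2\gamma^2N_\infty(z)^2/\theta$. Now (4) gives (13).

For (14), let $z'=\mathsf c(\mathcal P_T\bar\Delta Z)$. Then $-z'$ is the centered sum of $\ell$ independent copies of $z_ag_a/(\theta s_a)$. Put
$$v_D(z)=\frac1{C_1\kappa_D}\sum_a\frac{|z_a|^2}{s_a}\|(g_a)_D\|^2 .$$
Apply (5) to each $z'_D$, multiply by $\kappa_D^{1-q/2}$, and sum over $D$. Centering does not increase second moments, and costs at most $2^q$ in $q$-th moments. We obtain
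$$\mathbb EN_q(z')^q\le C^q\Big[(q/\theta)^{q/2}\sum_D\kappa_Dv_D(z)^{q/2}+q^q\theta^{1-q}\sum_as_a^{1-q}|z_a|^qN_q(g_a)^q\Big].\tag{15}$$

*The second sum.* Lemma 9 gives $N_\infty(g_a)^2\le C_1/\omega_a$ and $\|g_a\|^2\le C_1s_a$. By (10), $N_q(g_a)^q\le4C_1^{q/2}s_a\omega_a^{1-q/2}$. The second sum is therefore at most
$$4C_1^{q/2}\sum_a(\omega_as_a^2)^{1-q/2}|z_a|^q\le4C_1^{q/2}N_q(z)^q.\tag{16}$$

*The first sum.* We use a truncation of Marcinkiewicz type. Put $e_D=\|z_D\|^2/\kappa_D$. For $t>0$, let $B_t$ be the union of the sets $D$ with $e_D>t$.

The vector $z_{\Lambda\setminus B_t}$ vanishes on all these sets, so $N_\infty(z_{\Lambda\setminus B_t})^2\le t$. By Lemma 9, $v_D(z_{\Lambda\setminus B_t})\le t$ for every $D$. Hence $(v_D(z)-t)_+\le v_D(z_{B_t})$. Since $\sum_D\|(g_a)_D\|^2=4\|g_a\|^2\le4C_1s_a$,
$$\sum_D\kappa_D(v_D(z)-t)_+\le4\|z_{B_t}\|^2\le4\sum_D\kappa_De_D\mathbf 1\{e_D>t\}.$$
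Put $u=q/2$, multiply by $t^{u-2}$, and integrate over $t>0$:
$$\frac1{u(u-1)}\sum_D\kappa_Dv_D(z)^u\le\frac4{u-1}\sum_D\kappa_De_D^u.$$
That is,
$$\sum_D\kappa_Dv_D(z)^{q/2}\le2q\,N_q(z)^q.\tag{17}$$

Finally, $q^q\theta^{1-q}=q(q/\theta)^{q-1}\le q(q/\theta)^{q/2}$. Insert (16) and (17) into (15) and take $q$-th roots. ∎

## 7. The dual certificate

Put $L=\lceil\log(8n/\varepsilon)\rceil$, so that $L\le4\log(n/\varepsilon)$. Let $C_0\ge8$ be a sufficiently large constant depending only on $K$. The constants $C$ below do not depend on $C_0$.

**Proposition 11.** Let $M=\lceil C_0LS\rceil$, and let $a_1,\dots,a_M$ be independent with law $\pi$. With probability at least $1-Le^{-4L}$, there is a matrix $Y$ such that
$$\langle A_b,Y\rangle=0\ \text{ for }b\notin\{a_1,\dots,a_M\},\qquad\|\mathcal P_TY-E\|_F\le\frac1{8\sqrt n},\qquad\|\mathcal P_\perp Y\|\le\frac12 .$$

*Proof.* For $1\le d\le L$, let $W_d$ be the average of
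$$\Delta_{a_{t_d}}\mathcal P_T\Delta_{a_{t_{d-1}}}\cdots\mathcal P_T\Delta_{a_{t_1}}E$$
over all ordered $d$-tuples of distinct labels $t_1,\dots,t_d\in\{1,\dots,M\}$. Put $Z_0=E$, $Z_d=\mathcal P_TW_d$, and
$$Y=\sum_{d=1}^L(Z_{d-1}-W_d)=E-Z_L-\sum_{d=1}^L\mathcal P_\perp W_d .$$

The first $d-1$ labels of a uniform distinct $d$-tuple form a uniform distinct $(d-1)$-tuple. So $Z_{d-1}-W_d$ is an average of matrices of the form $Z-\Delta_{a_t}Z$. By (12), $Y$ has the first property.

We claim that
$$\mathbb P(\|W_d\|>4^{-d})\le e^{-4L}\qquad(1\le d\le L).\tag{18}$$
This suffices. Outside these events, $\|\mathcal P_\perp Y\|\le1/3$ and $\|Z_L\|_F\le\sqrt n\,4^{-L}\le1/(8\sqrt n)$.

To prove (18), fix $d$ and set
$$q=4L/d\ge4,\qquad\ell=\lfloor M/d\rfloor\ge M/(2d),\qquad\theta=\ell/S\ge C_0q/8 .$$
Given a permutation $\sigma$ of the labels, split its first $d\ell$ entries into $d$ consecutive batches of size $\ell$. Let $\bar\Delta_1,\dots,\bar\Delta_d$ be the batch averages, and put
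$$W^\sigma=\bar\Delta_d\mathcal P_T\bar\Delta_{d-1}\cdots\mathcal P_T\bar\Delta_1E .$$
Expanding the product shows that $W_d$ is the average of $W^\sigma$ over all $\sigma$. All the $W^\sigma$ have the same law. By Jensen's inequality, $\mathbb E\|W_d\|^q\le\mathbb E\|W^\sigma\|^q$ for any fixed $\sigma$.

For fixed $\sigma$, the batches are independent. Apply (13) to the last batch, conditionally on the others. Pass from $N_\infty$ to $N_q$ by (10), and then apply (14) conditionally $d-1$ times. Since $\log(2n)\le L=dq/4$, we have $q'/\theta\le16d/C_0$. Thus
$$(\mathbb E\|W_d\|^q)^{1/q}\le\frac{Cd}{\sqrt{C_0}}\;n^{2/q}\Big(\frac C{\sqrt{C_0}}\Big)^{d-1}N_q(\mathsf c(E)).$$
Here $n^{2/q}\le e^{d/2}$. By (10) and Lemma 9, $N_q(\mathsf c(E))\le C_1(4n)^{1/q}\le C_1e^{d/4}$. For large $C_0$ it follows that
$$(\mathbb E\|W_d\|^q)^{1/q}\le(C/\sqrt{C_0})^d\le(4e)^{-d}.$$
Markov's inequality gives $\mathbb P(\|W_d\|>4^{-d})\le e^{-dq}=e^{-4L}$. ∎

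## 8. Exact and stable recovery

### Proof of Theorem 5

Take $C_K=16C_0$, so that $p_a\ge\min\{1,4C_0Ls_a\}$. In particular $p_*\ge1/n$.

*Step 1: a certificate for $\Omega$.* Take an infinite independent sequence $a_1,a_2,\dots$ with law $\pi$, and an independent Poisson variable $M'$ of mean $2M$. The set $\{a_1,\dots,a_{M'}\}$ contains the indices $a$ independently, with probabilities
$$1-e^{-2M\pi_a}\le\min\{1,4C_0Ls_a\}\le p_a.$$
We may therefore couple it to be a subset of $\Omega$. Also $\mathbb P(M'<M)\le e^{-M/4}\le e^{-L}$. So, except with probability $e^{-L}+Le^{-4L}$, Proposition 11 gives a matrix $Y$ with $\langle A_b,Y\rangle=0$ for all $b\notin\Omega$.

*Step 2: injectivity on $T$.* Let $\delta_a=\mathbf 1_{a\in\Omega}$ and $\mathcal A_aZ=\langle A_a,Z\rangle A_a$. The operator
$$\mathcal R=\mathcal I+\sum_a(\delta_a/p_a-1)\mathcal A_a$$
is positive semidefinite, with norm at most $1/p_*$.

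The operator $\mathcal P_T(\mathcal R-\mathcal I)\mathcal P_T$ is a sum of independent centered terms, and those with $p_a=1$ vanish. By (2), $\|\mathcal P_T\mathcal A_a\mathcal P_T\|\le2s_a$. Also $\sum_a\mathcal P_T\mathcal A_a\mathcal P_T\preceq\mathcal I$. So matrix Bernstein applies with
$$R,\ \sigma^2\le\max_{a:\,p_a<1}\frac{2s_a}{p_a}\le\frac1{2C_0L},$$
in dimension at most $n^2$. For large $C_0$, we get $\|\mathcal P_T(\mathcal R-\mathcal I)\mathcal P_T\|\le1/2$ except with probability $2n^2e^{-4L}$.

The total failure probability in Steps 1 and 2 is at most $3e^{-L}\le\varepsilon$.

*Step 3: conclusion.* This is the usual inexact duality argument, as in [1, 11]. Let $H=\mathcal Hh$ satisfy $\|X+H\|_*\le\|X\|_*$. Put
$$\beta=\|\mathcal Hh_\Omega\|_F\le\sqrt n\,\|h_\Omega\|,\qquad\eta=\|\mathcal P_\perp H\|_* .$$
We have $\|\mathcal R^{1/2}H\|_F^2=\sum_{a\in\Omega}\omega_a|h_a|^2/p_a\le\beta^2/p_*$. By Step 2,
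$$\|\mathcal P_TH\|_F\le\sqrt2\,\|\mathcal R^{1/2}\mathcal P_TH\|_F\le\sqrt{2/p_*}\,(\beta+\eta).\tag{19}$$

Since $\|Y\|\le2$, we have $|\langle Y,H\rangle|=|\langle Y,\mathcal Hh_\Omega\rangle|\le2\sqrt n\,\beta$. Now (1), (19) and $p_*\ge 1/n$ give
$$\eta\le|\langle E,H\rangle|\le2\sqrt n\,\beta+\frac{\|\mathcal P_TH\|_F}{8\sqrt n}+\frac\eta2\le2\sqrt n\,\beta+\frac{\beta+\eta}4+\frac\eta2 .$$
Thus $\eta\le9\sqrt n\,\beta$. Using (19) again,
$$\|H\|_F\le(10\sqrt2+9)\sqrt{n/p_*}\,\beta\le24\,n\,p_*^{-1/2}\|h_\Omega\|.\qquad∎$$

### Proof of Theorem 1

Apply Theorem 5 with $p_a=m/n$ and failure probability $\varepsilon/(n+1)$. Since $s_a\le\mu r/n$, this is allowed after increasing $C_K$.

The value $m$ is a mode of $|\Omega|$, so $\mathbb P(|\Omega|=m)\ge1/(n+1)$. Conditioning on this event gives the uniform model, with failure probability at most $\varepsilon$.

For a solution $x+h$ of (EMaC) we have $h_\Omega=0$, and hence $h=0$. In the noisy program, $x$ is feasible and $\|(\hat x-x)_\Omega\|\le2\delta$. This gives the stated error bound. ∎

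### Proof of Theorem 2

The case $x=0$ is trivial. Otherwise apply Theorem 5, using $s_a\le r/\omega_a$. For these pencil parameters, $\omega_a=\prod_\alpha\min(a_\alpha+1,n_\alpha-a_\alpha)$. Hence $\sum_a\omega_a^{-1}\le\prod_\alpha2(1+\log n_\alpha)$. ∎

## 9. Outliers: proof of Theorem 3

By the conditioning used for Theorem 1, it suffices to treat independent sampling with probability $p=m/n$. We take $c_K\le1$. The hypothesis on $\lambda$ then implies $m\ge L$.

Let $\chi_a$ be $1$ on unmarked samples, $-1$ on marked samples, and $0$ off $\Omega$. These variables are independent, with mean $p(1-2\tau)$. For $H=\mathcal Hh$, put
$$\|H\|_1=\sum_a\omega_a|h_a|,\qquad\mathcal N(h)=\|\mathcal P_\perp H\|_*+\nu\|H\|_1 .$$
By (3), $|\langle E,H\rangle|\le\nu\|H\|_1$. So (1) and the triangle inequality give, for every admissible $y$,
$$\Psi(x+h)-\Psi(x)\ge\|\mathcal P_\perp H\|_*-\nu\|H\|_1+\lambda\sum_a\chi_a\omega_a|h_a|.\tag{20}$$

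We bound the deviation
$$\Xi=\sup_{\mathcal N(h)\le1}\Big|\sum_a(\chi_a-\mathbb E\chi_a)\,\omega_a|h_a|\Big| .$$
For $w\in\mathbb C$, $|w|$ is $\pi/2$ times the average of $|\operatorname{Re}(e^{i\phi}w)|$ over $\phi$. The norm $\mathcal N$ is invariant under multiplication by $e^{i\phi}$. So we may replace $|h_a|$ by $|\operatorname{Re}h_a|$ at the cost of a factor $\pi/2$.

Symmetrize with independent signs $\epsilon_a$, which costs a factor 2. Then apply (6) conditionally on $\chi$, with $t_a=\delta_a\omega_a\operatorname{Re}h_a$ and $\varphi_a(t)=\chi_a|t|$. For $q\ge1$ this gives
$$\|\Xi\|_{L^q}\le2\pi\Big\|\sup_{\mathcal N(h)\le1}\Big|\sum_a\epsilon_a\delta_a\omega_ah_a\Big|\Big\|_{L^q}.\tag{21}$$

By (8), the inner sum equals $\langle W,H\rangle$, where $W=\sum_a\epsilon_a\delta_a\sqrt{\omega_a}\tilde A_a$. Moreover
$$|\langle W,H\rangle|\le\|W\|\,\|\mathcal P_\perp H\|_*+\|H\|_1\max_b\frac{|\langle A_b,\mathcal P_TW\rangle|}{\sqrt{\omega_b}} .$$
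Hence the supremum in (21) is at most $\|\sum_a\epsilon_a\delta_aF_a\|$, where $F_a$ is the block-diagonal matrix
$$F_a=\sqrt{\omega_a}\tilde A_a\ \oplus\ \operatorname{diag}\Big(\nu^{-1}\sqrt{\omega_a/\omega_b}\,(g_a)_b\Big)_{b\in\Lambda}.$$

Lemma 9 with $D=\{b\}$ gives $\omega_a|(g_a)_b|^2\le C_1\omega_b\nu^2$. Together with (9), this shows $\|F_a\|\le C$. So (4) applies with $R\le C$ and $\sigma^2\le Cm$. At $q=L$ it gives $\|\Xi\|_{L^q}\le C\sqrt{mL}$.

By Markov's inequality, $\Xi\le eC\sqrt{mL}$ with probability at least $1-e^{-L}$. On this event $\lambda\Xi\le1$, provided $c_K$ is small enough. The lower bound on $\lambda$ says $\lambda p(1-2\tau)\ge3\nu$. So (20) gives
$$\Psi(x+h)-\Psi(x)\ge\|\mathcal P_\perp H\|_*+2\nu\|H\|_1-\mathcal N(h)=\nu\|H\|_1 .$$
This is positive for every $h\ne0$. ∎

## 10. Lower bounds: proof of Theorem 4

Here $k=rd$ and $n=2k-1$. For a sequence $w=(w_t)_{0\le t\le2d-2}$, let $x^w$ equal $w_t$ at index $rt+r-1$ and zero elsewhere. Then
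$$\mathcal Hx^w=(w_{i+j})_{i,j\in[d]}\otimes R_r,$$
where $R_r$ is the $r\times r$ reversal matrix.

Choose $\varrho\in(0,1]$ so that $v=(\varrho^t)_{t\in[d]}$ has $\|v\|^2=1/\nu$. Let $x=x^w$ with $w_t=\varrho^t$. Then $X=vv^*\otimes R_r$ has rank $r$ and nuclear norm $r/\nu$.

The projections $UU^*=VV^*=\nu\,vv^*\otimes\mathrm{Id}_r$ have largest diagonal entry $\nu$, attained at index 0. Since $I_0=\{0\}$, the parameter of $x$ is exactly $\nu$.

If $\nu=1/d$, then $\varrho=1$. In that case $x$ is a Dirac comb with frequencies $j/r$, $j\in[r]$. Its Gram matrices are the identity, so $\mu_1=1$.

**(a)** We find a signal of smaller nuclear norm that differs from $x$ in $f\le\min(36/\nu,\,2d-1)$ places.

If $d<2/\nu$, take the zero signal.

Otherwise let $u=\lceil2/\nu\rceil$, so $u\le\min(d,3/\nu)$. Then $u\varrho^{2u}\le\|v\|^2$, which gives $\varrho^{2u}\le1/2$. Put $t_0=12u$ and
$$w'_t=\varrho^{\,t_0+|t-t_0|}.$$
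This agrees with $w_t$ for $t\ge t_0$.

The kernel $\varrho^{|s-t|}$ is positive semidefinite, so it equals $\langle\zeta_s,\zeta_t\rangle$ for some unit vectors $\zeta_t$. With $\beta_i=\varrho^{(i-t_0)_+}$, checking the four cases gives
$$\varrho^{|i+j-t_0|}=\big\langle\beta_i\zeta_{\min(i,t_0)},\ \beta_j\zeta_{t_0-\min(j,t_0)}\big\rangle .$$
This $d\times d$ matrix therefore has nuclear norm at most $\sum_{i\in[d]}\beta_i^2\le t_0+1/\nu\le37/\nu$. Since $\varrho^{t_0}\le1/64$,
$$\|\mathcal Hx^{w'}\|_*\le\tfrac{37}{64}\|X\|_* .$$

In either case, $x$ does not solve (EMaC) when $\Omega$ misses the $f$ places. Since $f\le n/2$ and $m\le n/4$, this event has probability
$$\prod_{t\in[f]}\Big(1-\frac m{n-t}\Big)\ge\Big(1-\frac{2m}n\Big)^f\ge e^{-4mf/n}\ge e^{-144m/(\mu r)} .$$

**(b)** Let $p=m/n$. Pairing consecutive terms gives $\sum_{t\in[d]}\varrho^t\le2\|v\|^2$. Hence $\|X\|_1\le4r/\nu^2$.

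Suppose first that $\lambda\le\nu/(16p)$, and take $y=x$. Then
$$\mathbb E\Psi(0)=\lambda p\|X\|_1\le\frac r{4\nu}=\frac{\Psi(x)}4.$$
By Markov's inequality, $\Psi(0)<\Psi(x)$ with probability at least $3/4$.

Now suppose $\lambda>\nu/(16p)$. Let $\xi$ be the indicator of the marked set, take $y=x+\xi$, and put $G=\sum_a\omega_a\xi_a$. Then $\mathbb EG=p\tau k^2\ge16k$. The $\xi_a$ have nonpositive covariances, so $\operatorname{Var}G\le k\,\mathbb EG$. By Chebyshev's inequality, $G\ge p\tau k^2/2$ with probability at least $3/4$. On this event,
$$\lambda^2G>\frac{\tau\nu^2k^2}{512\,p}\ge k\,\frac{\tau\mu^2r^2}{1024\,m}\ge k .$$
Since $\|\mathcal H\xi\|_*\le\sqrt k\,\|\mathcal H\xi\|_F=\sqrt{kG}$,
$$\Psi(x+\xi)\le\|X\|_*+\sqrt{kG}<\|X\|_*+\lambda G=\Psi(x).\qquad∎$$
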